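\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.5cm]{geometry}

\DeclareMathOperator{\tr}{tr}
\def\tm#1{\item[{\rm (#1)}]}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{theo}[prop]{Theorem}
\newtheorem*{ques}{Question}
\theoremstyle{definition}
\newtheorem*{rem1}{Remark~1}
\newtheorem*{rem2}{Remark~2}

\title[Asymptotic existence of DSRGs]{Asymptotic existence of directed strongly regular graphs with $\lambda=\mu-1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Muzychuk and Ryabov constructed two directed strongly regular graphs on $(q+1)p$ vertices with valency $q+(p-1)/2$ and $\lambda=\mu-1=(q-1)/p$, provided that $p\equiv 3 \pmod 4$ is a prime, $q$ is a prime power, and $q-1=p(p-3)/4$. We prove that for every odd $p\geq 7$ and every sufficiently large integer $q\equiv 1\pmod p$ there are at least $2^{cq^2}$ such graphs, where $c=c(p)>0$. This is a special case of an asymptotic existence theorem for graphs with eigenvalues $r$ and $-r-1$.
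\end{abstract}

\maketitle

\section{Introduction}

Following Duval~\cite{Duv}, a loopless digraph on $v$ vertices is called a \emph{directed strongly regular graph} (\emph{DSRG}) with parameters $(v,k,t,\lambda,\mu)$ if all its indegrees and outdegrees are equal to $k$, and the number of walks of length two from $x$ to $x'$ is $t$ for $x=x'$, is $\lambda$ for an arc $(x,x')$, and is $\mu$ in the remaining cases. Known constructions and tables of parameters can be found in~\cite{BG,BH}.

Two DSRGs with parameters $(63,11,8,1,2)$ were found in~\cite{BCS}. Muzychuk and Ryabov~\cite[Theorem~1.1]{MR} generalized them by means of Tatra association schemes. They obtained two nonisomorphic DSRGs with parameters
\begin{equation}\label{mrparam}
\left((q+1)p,\ q+\frac{p-1}{2},\ t,\ \frac{q-1}{p},\ \frac{q-1}{p}+1\right)
\end{equation}
whenever $p\equiv 3\pmod 4$ is a prime, $q$ is a prime power, and $q-1=p(p-3)/4$; in that case $t=q$. Their construction gives at most one value of $q$ for each $p$, and the family is known to be infinite only under the Bateman--Horn conjecture. We show that all three hypotheses can be dropped when $q$ is large.

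\begin{theo}\label{main1}
Let $p\geq 7$ be an odd integer. There exist $q_0$ and $c>0$, depending only on $p$, such that for every integer $q\geq q_0$ with $q\equiv 1\pmod p$ there are at least $2^{cq^2}$ pairwise nonisomorphic directed strongly regular graphs with parameters~\eqref{mrparam}, where
$$t=\frac{q-1}{p}+1+\frac{(p-1)(p-3)}{4}.$$
\end{theo}

\begin{rem1}
The value of $t$ is forced by the identity $k^2=t+\lambda k+\mu(v-k-1)$, and the necessary condition $t\leq k$ reads $q-1\geq p(p-5)/4$. So for $p\equiv 3\pmod 4$ the parameter set of~\cite{MR} is the first feasible term of the sequence~\eqref{mrparam}, and Theorem~\ref{main1} realizes all but finitely many terms. The bound $2^{cq^2}$ is best possible up to the value of $c$, as there are fewer than $2^{v^2}$ digraphs on $v$ vertices.
\end{rem1}

The nontrivial eigenvalues of these graphs are $r=(p-3)/2$ and $-r-1$. The relation between $r$ and $p$ turns out to be inessential.

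\begin{theo}\label{main2}
Let $r\geq 2$ and $n\geq 5$ be integers. For all sufficiently large integers $y$, a directed strongly regular graph with parameters
\begin{equation}\label{param}
\bigl(ny,\ y+r,\ \mu+r(r+1),\ \mu-1,\ \mu\bigr),\qquad \mu=\frac{y+2r+1}{n},
\end{equation}
exists if and only if $n$ divides $y+2r+1$ and $2r+1$ divides $y(rn+1)$. In this case there are at least $2^{cy^2}$ pairwise nonisomorphic such graphs, where $c=c(r,n)>0$.
\end{theo}

\begin{rem2}
The threshold given by our proof is very large, and we do not estimate it. The small terms of~\eqref{mrparam} are not covered. In particular, we do not recover the graphs of~\cite{MR}, which have automorphism group ${\rm P\Gamma L}(2,q)$.
\end{rem2}

Theorem~\ref{main2} is a statement of the same kind as Wilson's existence theorem for designs~\cite{Wil}; we are not aware of an earlier one for DSRGs with these eigenvalues. The closest earlier construction is the $\pi$-join of Gy\"urki~\cite{Gy}. It joins copies of a given DSRG by complete bipartite blocks and keeps the nontrivial eigenvalues, so it needs a graph with the required eigenvalues as input. We also add blocks of low rank to a block-diagonal matrix, but our diagonal blocks are built from scratch. Classes of vertices with common outneighbors occur in~\cite{Duv,OS}, and the use of free choices to obtain many graphs goes back to Fon-Der-Flaass~\cite{FDF}. The signed cube in Lemma~\ref{cube} is the standard Clifford algebra construction of matrix factorizations (see~\cite{BEH}, and also~\cite{Hu}).

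The paper is organized as follows. Section~2 reduces the problem to conditions on three matrices. In Section~3, we construct the diagonal blocks, called modules. Their orders are divisible by $2r+1$, among other numbers. Section~4 shows how to attach additional vertices to modules, which allows us to reach every residue class of $y$. The theorems are proved in Section~5.

\medskip

\noindent\textbf{Notation.} The integers $r\geq 2$ and $n\geq 5$ are fixed, and
$$s=-r-1,\qquad a=r-s=2r+1,\qquad f(x)=(x-r)(x-s)=x^2+x-r(r+1).$$

\noindent The identity matrix, the all-one matrix, the all-one vector and the standard basis vectors are denoted by $I$, $J$, $\one$ and $e_x$. The row of a matrix $Z$ with index $j$ is denoted by $Z_j$.

\noindent If $X$ is a subset of a group, then $\underline{X}$ is the sum of its elements in the group ring.

\section{Preliminaries}

A $(0,1)$-matrix $A$ with zero diagonal is the adjacency matrix of a DSRG if and only if $AJ=JA=kJ$ and $A^2=tI+\lambda A+\mu(J-I-A)$, see~\cite{Duv}. For the parameters~\eqref{param}, the second equality is $f(A)=\mu J$. We verify these equalities with the help of the following lemma.

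\begin{lemm}\label{criterion}
Let $\Omega$, $\Phi$, $\mathcal{C}$ be finite sets with $\Omega\cap\Phi=\varnothing$, let $\eps$ be the characteristic vector of $\Omega$ in $\Omega\cup\Phi$, and let $y>0$. Let $H$ be a square matrix indexed by $\Omega\cup\Phi$. Let $P$ and $Z^T$ have rows indexed by $\Omega\cup\Phi$ and columns indexed by $\mathcal{C}\times\ZZ_n$. Put $W=aI+ZP$ and suppose that
\begin{enumerate}
\tm{C1} $f(H)=0$, $HP=rP$, $ZH=rZ$, and $P\one=\eps$;
\tm{C2} $\sum_{g\in\ZZ_n}Z_{(C,g)}=\eps^T$ for every $C\in\mathcal{C}$;
\tm{C3} the column $(C,g)$ of $W$ does not depend on $g$;
\tm{C4} $Z\eps=y\one$;
\tm{C5} the $\Phi\times\Omega$ block of $H+PZ$ is zero, and its $\Omega\times\Omega$ block $A$ is a $(0,1)$-matrix with zero diagonal.
\end{enumerate}
Then $A$ is the adjacency matrix of a DSRG with parameters~\eqref{param}.
\end{lemm}

\begin{proof}
By (C2) and (C4), $|\Omega|=ny$. Condition (C1) gives
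$$f(H+PZ)=f(H)+(H-rI)PZ+PZ(H-sI)+PZPZ=PWZ.$$
Further, $W\one=a\one+Z\eps=n\mu\one$. So (C2) and (C3) imply $WZ=\frac1n W\one\eps^T=\mu\one\eps^T$, and hence $f(H+PZ)=\mu\eps\eps^T$. By (C5), $f(A)=\mu J$. In particular, $A$ commutes with $J$. Finally, $H\eps=HP\one=r\eps$ and $PZ\eps=y\eps$, so that $A\one=(y+r)\one$.
\end{proof}

\section{Modules}

\subsection{Two lemmas on a group ring}
Let $F=\langle\xi\rangle$ be a cyclic group of order $a$. Put $\cR=\ZZ F/\ZZ\underline{F}$ and $\theta=(1-\xi)^2$. Then $\QQ F\cong\QQ\oplus(\cR\otimes\QQ)$, where the first projection is the augmentation, and $1-\xi$ is invertible in $\cR\otimes\QQ$.

Fix a set $K\subset F\setminus\{1\}$ of $r$ elements whose product is $1$. For even $r$, take the exponents $\pm1,\dots,\pm r/2$. For odd $r$, take $1,2,-3$ and $\pm j$ with $4\leq j\leq (r+3)/2$. The set $K'=F\setminus(K\cup\{1\})$ also has $r$ elements, and $\underline{K'}=-1-\underline{K}$ in $\cR$.

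Modulo $\theta$ we have $\xi^j\equiv 1+j(\xi-1)$, and so $a(\xi-1)\equiv0$. Therefore $\underline{X}\equiv|X|$ for every $X\subseteq F$ with product $1$. Taking $X=K$ and $X=F$, we obtain
\begin{equation}\label{ideal}
\underline{K}-r\in\theta\cR,\qquad a\in\theta\cR.
\end{equation}

\begin{lemm}\label{cube}
There exist a square matrix $M$ over $\cR$ with index set $V$ and a subset $V_0\subseteq V$ of size coprime to $an$ such that
\begin{enumerate}
\tm{1} $f(M)=0$;
\tm{2} every diagonal entry of $M$ is $\underline{K}$ or $\underline{K'}$, and every other entry is $0$ or $\beta\theta$ with $\beta\in\pm F$;
\tm{3} the $V_0\times V_0$ block of $M$ is circulant, and the characteristic vector of $V_0$ is a left eigenvector of $M$ with eigenvalue $r$.
\end{enumerate}
\end{lemm}

\begin{proof}
By~\eqref{ideal}, $r-\underline{K}=\theta(\beta_1+\dots+\beta_{l'})$ for some $\beta_j\in\pm F$. Choose $l>l'+1$ coprime to $an$, and let $\omega$ be the cyclic shift matrix of order $l$. In the commutative ring $\cR[\omega]$ put
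$$Y_0=\underline{K}+\theta\sum_{j=1}^{l'}\beta_j\omega^j.$$
Then $Y_0-r=\theta\sum_j\beta_j(\omega^j-1)$ is divisible by $\theta(1-\omega)$, and $Y_0-s=Y_0-r+a$ is divisible by $\theta$. Hence
$$-f(Y_0)=\theta(Y_1+\dots+Y_L),$$
where each $Y_j$ is $\theta(1-\omega)$ times an element of $\pm F\langle\omega\rangle$.

Let $M$ be the block matrix whose blocks are indexed by the subsets $X$ of $\{1,\dots,L\}$ as follows. The block $(X,X)$ is $Y_0$ if $|X|$ is even and $-1-Y_0$ otherwise. For $j\notin X$, the blocks $(X,X\cup\{j\})$ and $(X\cup\{j\},X)$ are $\sigma Y_j$ and $\sigma\theta$, respectively, where $\sigma=(-1)^{|\{i\in X:\,i<j\}|}$. All other blocks are zero.

Write $M=M'+M''$, where $M'$ is the block-diagonal part. Then $f(M')=f(Y_0)I$ because $f(-1-x)=f(x)$, and $M'M''+M''M'=-M''$. The two walks between two sets at distance $2$ in the cube contribute opposite terms to $(M'')^2$. So $(M'')^2=\theta\sum_{j\geq 1}Y_jI=-f(Y_0)I$, which proves~(1). Statement~(2) is clear. Let $V_0$ be the set of $l$ indices of the block $X=\varnothing$. The substitution $\omega=1$ maps $Y_0$ to $r$ and $Y_1,\dots,Y_L$ to $0$, which proves~(3).
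\end{proof}

For $N\geq2$ and $i\in\ZZ_N=\{0,\dots,N-1\}$, define vectors $x_i,\eta_i\in(\ZZ F)^N$ by
$$x_i(c)=\begin{cases}1,&c\leq i,\\ \xi,&c>i,\end{cases}\qquad
\eta_i=\begin{cases}e_i-e_{i+1},&i<N-1,\\ e_{N-1}-\xi e_0,&i=N-1.\end{cases}$$
Denote by $x'_h,\eta'_h$, $h\in\ZZ_n$, the same vectors with $n$ in place of $N$, and put
$$\Pi_{h,i}=\bigl(\eta'_h(x'_h)^T\bigr)\otimes\bigl(x_i\eta_i^T\bigr).$$

\begin{lemm}\label{idem}
Over $\cR\otimes\QQ$, the matrices $\theta^{-1}\Pi_{h,i}$ are pairwise orthogonal idempotents with sum $I$. The entry of $\Pi_{h,i}$ in row $(g,c)$ and column $(g',c')$ lies in $F$ if $(g,c')\in\{(h,i),(h+1,i+1)\}$, lies in $-F$ if $(g,c')\in\{(h,i+1),(h+1,i)\}$, and is zero otherwise.
\end{lemm}

\begin{proof}
We have $\eta_i^Tx_j=(1-\xi)\delta_{ij}$. As $1-\xi$ is invertible, this gives $\sum_ix_i\eta_i^T=(1-\xi)I$. The same holds for the primed vectors, and the first statement follows. The second one is immediate from the definition.
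\end{proof}

\subsection{Construction}
A \emph{cell} $C$ of \emph{width} $N$ is a set of vertices $(C,g,i,e)$, where $g\in\ZZ_n$, $i\in\ZZ_N$, $e\in F$. Fixing $g$, we obtain the \emph{class} $(C,g)$. Fixing $g$ and $i$, we obtain a \emph{fiber} with \emph{label} $i$. We order each class by labels first, in the same way for all classes, so that its first $a$ vertices form a fiber.

The rows of all matrices $Z$ below are indexed by classes. We say that a cell $C$ gives a vertex $x$ the \emph{color} $g$ if, among the $n$ rows of $C$, the column $x$ has $1$ in row $(C,g)$ and $0$ in the others.

\begin{prop}\label{module}
There exist positive integers $D$ and $m$ with $\gcd(m,an)=1$ and the following property. For each $N\in\{n-2,n-1\}$, there are a union $\fM$ of $D$ cells of width $N$, with vertex-class incidence matrix $P$, and rational matrices $H$ and $Z$ such that
\begin{enumerate}
\tm{M1} $f(H)=0$, and $H+PZ$ is a $(0,1)$-matrix with zero diagonal;
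\tm{M2} the characteristic vector of each fiber is a left and a right $r$-eigenvector of $H$;
\tm{M3} the rows of $Z$ are constant on fibers, $aZ$ is integral, and the $n$ rows of each cell sum to $\one^T$;
\tm{M4} if $B$ is the $n\times n$ block of $aI+ZP$ belonging to a pair of cells, then $B$ has equal columns for $N=n-1$, and $B+a(e_1-e_0)e_0^T$ has equal columns for $N=n-2$;
\tm{M5} for $N=n-1$ there is a set $\mathcal{B}$ of $m$ cells such that the characteristic vector of every set $\{(C,g,i,e):C\in\mathcal{B}\}$ is a left $r$-eigenvector of $H$, and the vector $\sum_{C\in\mathcal{B}}Z_{(C,0)}$ is integral and constant on every such set.
\end{enumerate}
\end{prop}

\begin{proof}
Take $M$, $V$, $V_0$ from Lemma~\ref{cube} and a prime $Q>\max(|V|,n^2,an)$. Choose injections $\iota:V\to\ZZ_Q$ and $\nu:\ZZ_n\times\ZZ_N\to\ZZ_Q$. Index the cells by $V\times\ZZ_Q$, and put $\mathcal{B}=V_0\times\ZZ_Q$, $D=|V|Q$, $m=|V_0|Q$.

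Let $M_{h,i}$ be the matrix whose entry in position $((\alpha,z),(\alpha',z'))$ is $M(\alpha,\alpha')$ if
$$z'-z=\nu(h,i)\bigl(\iota(\alpha')-\iota(\alpha)\bigr),$$
and is $0$ otherwise. It is a direct sum of $Q$ copies of $M$. So $f(M_{h,i})=0$, and the characteristic vector of $\mathcal{B}$ is a left $r$-eigenvector of $M_{h,i}$. The matrices $M_{h,i}$ have the same diagonal, and their off-diagonal supports are pairwise disjoint.

We define $Z$ together with a matrix $G$ over $\ZZ F$ indexed by the fibers. The diagonal entries of $G$ in a cell $C$ are $\underline{K}$ or $\underline{K'}$, in accordance with $M_{h,i}(C,C)$. When we say that $C$ gives a fiber the color $g$, we also mean that the off-diagonal entries of $G$ from the fibers of $C$ to this fiber are $\underline{F}$ in the class $(C,g)$ and $0$ in the other classes.

A cell $C$ gives the fibers of its own class $(C,j)$ distinct colors, by the same rule for all $C$. The set of these colors is $\ZZ_n\setminus\{j\}$ if $N=n-1$. If $N=n-2$, it is $\ZZ_n\setminus\{0,j\}$ for $j\neq0$ and $\ZZ_n\setminus\{0,1\}$ for $j=0$.

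Let $C\neq C'$. Suppose that $M_{h,i}(C,C')=\beta\theta\neq0$ for some (necessarily unique) pair $(h,i)$. The entries of $G$ from $C$ to the fibers of $C'$ with labels $i$ and $i+1$ are those of $\beta\Pi_{h,i}$, with each entry $-\xi^j$ replaced by $\underline{F}-\xi^j$. By Lemma~\ref{idem}, the augmentation of such an entry depends only on the source class and the target label. We define the corresponding entries of $Z$ as this augmentation divided by $a$. On each of these fibers, two rows of $C$ take the values $1/a$ and $(a-1)/a$, and the other rows vanish.

All fibers of $C'$ that are not yet treated receive the color $1$ from $C$, with one exception: if $N=n-2$, then one of them in the class $(C',0)$ receives the color $0$. Such a fiber exists because $N\geq3$. Now (M3) is clear, and (M4) follows by counting colors in each class.

By the regular representation of $F$, regard $G$ as a $(0,1)$-matrix on $\fM$. Its diagonal is zero. Put $H=G-PZ$. Since $PZ$ is a matrix over $\QQ\underline{F}$, the matrix $H$ is a matrix over $\QQ F$. Its augmentation is $rI$, and its image over $\cR\otimes\QQ$ is
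$$\sum_{h,i}M_{h,i}\otimes\theta^{-1}\Pi_{h,i}.$$
Together with Lemma~\ref{idem}, this proves (M1), (M2), and the first part of (M5).

Let $\psi$ be the characteristic vector of a set from (M5) with $g=0$. Then
$$\psi^TG=r\psi^T+\sum_{C\in\mathcal{B}}Z_{(C,0)},$$
so the last sum is integral. Its restriction to a cell $(\alpha',z')\in\mathcal{B}$ depends only on the multiset of off-diagonal entries in the column $\alpha'$ of the $V_0\times V_0$ block of $M$. This block is circulant, so the restriction is the same for all cells of $\mathcal{B}$.
\end{proof}

A copy of $\fM$, with its matrices $H$ and $Z$, is called a \emph{module}. It is \emph{wide} if $N=n-1$ and \emph{narrow} if $N=n-2$. In a wide module, $\mathcal{B}$ is the \emph{bundle}, and the $m$-element sets from (M5) are \emph{threads}. The \emph{atoms} of a wide module are its threads and the fibers outside the bundle. The atoms of a narrow module are its fibers.

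\section{The core}

\subsection{Additional points}
Fix an integer $\tau>r$ such that $a$ divides $\tau(rn+1)$. Fix also a multiple $d$ of $n-1$ with $Dd>\tau(rn+1)/a$. Let $E=S\cup\Phi$ be a disjoint union, where
$$|S|=n\tau,\qquad |\Phi|=Dd-\tau(rn+1)/a,$$
and let $\varphi\in\Phi$. The set $\Omega$ of Lemma~\ref{criterion} will be the union of $S$ and some modules; the points of $\Phi$ are auxiliary. We write $\eps$ also for the restriction of $\eps$ to $E$.

Let $X$ be a circulant $(0,1)$-matrix on $S$ with zero diagonal and line sums $\tau+r$. It will be the adjacency matrix of the subgraph induced on $S$. Put
$$\Xi=(X-rI_S)\oplus(-aI_\Phi),\qquad \cL=\{u\in\ZZ^E:\ \eps^Tu=0\}.$$
A vector of $\cL$ is \emph{short} if its entries are $0,\pm1$ and at most three of them are nonzero. Fix a basis $\mathcal{U}$ of $\cL$ consisting of short vectors.

\begin{lemm}\label{tracezero}
Every matrix in $\ZZ^{E\times E}$ with columns in $\cL$ and trace zero is a sum of matrices $uz^T$, where $u$ is short, $z\in\{0,1\}^E$, and $z^Tu=0$.
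\end{lemm}

\begin{proof}
The sums in question form a group $\mathcal{N}$, since $-u$ is short together with $u$. The vectors of $\cL$ vanishing at $x\in E$ are generated by short vectors vanishing at $x$. So for $u\in\cL$ the coset $ue_x^T+\mathcal{N}$ is equal to $u(x)\gamma_x$, where the coset $\gamma_x$ depends only on $x$. For $x\neq x'$ there is a short $u$ with $u(x)=1$ and $u(x')=-1$. Taking $z=e_x+e_{x'}$, we see that $\gamma_x=\gamma_{x'}$. Thus the coset of a matrix $\Delta$ with columns in $\cL$ is $\tr(\Delta)\gamma_x$.
\end{proof}

To every cell $C$ we attach vectors $u_C\in\cL$ and $z_C\in\ZZ^E$. In a narrow module,
$$u_C=ae_\varphi,\qquad z_C=-e_\varphi\qquad\text{for all }C.$$
Let $u$ be short, $z\in\{0,1\}^E$, and $z^Tu=0$. A \emph{port of type} $(u,z)$ is a wide module in which $u_C=u$ for all cells of the bundle, $z_C=z$ for one \emph{distinguished} cell of the bundle, and all other $u_C$ and $z_C$ are zero.

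Given a collection of modules, a cell $C_0$ of a narrow module, and a vector $b\in\ZZ^E$, we define the matrices of Lemma~\ref{criterion} as follows; $\mathcal{C}$ is the set of all cells.
\begin{enumerate}
\tm{1} $H$ is the direct sum of $rI_E$ and the matrices $H$ of the modules.
\tm{2} On the modules, $P$ is the vertex-class incidence matrix. Its rows indexed by $E$ form a matrix $\Lambda$. The column $(C,g)$ of $\Lambda$ is $u_C$ for $g=0$ and zero for $g\neq 0$, except that $b$ is added to all $n$ columns of $C_0$.
\tm{3} The columns of $Z$ indexed by $E$ form a matrix $Z^E$. Its rows $(C,0)$ and $(C,1)$ are $z_C^T$ and $(\eps-z_C)^T$, and its other rows are zero. Inside a module, $Z$ is given by Proposition~\ref{module}.
\end{enumerate}
It remains to say which color a cell gives to each vertex of every other module. Condition (C2) will then hold automatically. By (M1), (M2), and (M5), condition (C1) will hold if $\Lambda\one=\eps$ and all color classes are disjoint unions of fibers and threads.

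\begin{lemm}\label{ports}
There are a vector $b$ with $\eps^Tb=\tau$ and a collection of $d$ narrow modules and some ports such that
\begin{equation}\label{lam}
\Lambda\one=\eps,\qquad \Lambda Z^E=\Xi.
\end{equation}
\end{lemm}

\begin{proof}
Since $\gcd(m,n)=1$ and $n$ divides $|S|$, there is $w\in\cL$ with $mw\equiv\eps-aDd\,e_\varphi\pmod n$. Put $b=(\eps-aDd\,e_\varphi-mw)/n$. Then $\eps^Tb=\tau$. Write $w$ as a sum of short vectors, and take a port of type $(u,0)$ for each summand $u$. The matrix
$$\Delta=\Xi-b\eps^T+aDd\,e_\varphi e_\varphi^T$$
has columns in $\cL$, and $\tr(\Delta)=-rn\tau-a|\Phi|-\tau+aDd=0$. Decompose $\Delta$ by Lemma~\ref{tracezero}, and take ports of types $(u,z)$ and $(-u,0)$ for each summand $uz^T$. Then
$$\Lambda\one=nb+aDd\,e_\varphi+mw=\eps,\qquad
\Lambda Z^E=b\eps^T+\sum_Cu_Cz_C^T=\Xi.\qedhere$$
\end{proof}

For each $u\in\mathcal{U}$, add to this collection $U$ ports of type $(u,0)$ and $U$ ports of type $(-u,0)$, where $U$ is a sufficiently large multiple of $n$. We call them \emph{regulators}. They do not affect~\eqref{lam}. The union of $S$ and all modules chosen so far is called the \emph{core}. It has $ny_0$ vertices, where
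\begin{equation}\label{coresize}
y_0\equiv\tau\pmod{Da(n-1)},
\end{equation}
because $n-1$ divides $d$.

\subsection{Colorings inside the core}
A vector in $\ZZ^E$ is \emph{good} if it is the characteristic vector of a $\tau$-subset of $S$.

\begin{prop}\label{core}
The colors between distinct modules of the core can be chosen constant on atoms and so that \textup{(C3)} holds on the core and the column $x$ of $\Lambda Z$ is good for every vertex $x$ of these modules.
\end{prop}

\begin{proof}
We first ensure (C3). Let $C$ and $C'$ be cells and $\delta=z_C^Tu_{C'}$. The points of $E$ contribute to the block $(C,C')$ of $W$ a matrix with equal columns plus $\delta(e_0-e_1)e_0^T$. If $C$ and $C'$ lie in one port, then $\delta=0$. If they lie in one narrow module, then $\delta=-a$. In both cases the block has equal columns by (M4).

Let $C$ and $C'$ lie in distinct modules. If $\delta\geq0$, let $C$ give the color $0$ to the first $\delta$ vertices of each class $(C',g)$ with $g\neq0$. If $\delta<0$, let it give the color $0$ to the first $|\delta|$ vertices of $(C',0)$. All other vertices of $C'$ receive the color $1$. Then the block has equal columns. If $C'$ lies in a narrow module, then $\delta\in\{0,\pm a\}$. If it lies in a port, then $|\delta|\leq3$, and $\delta$ is the same for all cells of the bundle and is zero for the other cells. Hence these colorings are well defined and constant on atoms.

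Now fix a module $\fM$ of the core, and let $Y$ be the matrix formed by the columns of $\Lambda Z$ indexed by $\fM$. Its rows are the restrictions of those of $b\one^T+\sum_Cu_CZ_{(C,0)}$. By (M3) and (M5), $Y$ is integral and constant on atoms. Clearly, $\eps^TY=\tau\one^T$. Denote by $Y[j]$ the sum of the columns of $Y$ over a class $j$. Eq.~\eqref{lam} and the equality $\Lambda ZP=\Lambda(W-aI)$ give
$$Y[j]=\Lambda We_j-(\Xi+aI)\Lambda e_j.$$
Therefore, by (C3),
\begin{equation}\label{defect}
Y[(C,g)]-Y[(C,0)]=(\Xi+aI)u_C\qquad\text{for all }g\neq0.
\end{equation}

We claim that there is a matrix $R$ with good columns which is constant on atoms and satisfies~\eqref{defect} in place of $Y$. The right-hand side of~\eqref{defect} vanishes unless $C$ is in the bundle of a port. In that case it is zero or equal to $(X+(r+1)I)(e_\sigma-e_{\sigma'})$ for some $\sigma,\sigma'\in S$. The vector $X(e_\sigma-e_{\sigma'})$ is the difference of the characteristic vectors of two sets of size $\tau+r\leq2\tau$. As $|S|\geq2\tau$, it is a sum of two differences of good vectors, and $e_\sigma-e_{\sigma'}$ is one such difference. So the right-hand side is $\sum_{j=1}^{r+3}(\rho_j-\rho'_j)$ with good $\rho_j$ and $\rho_j'$. Note that $r+3\leq a(n-1)$. In every cell of the bundle, put $\rho'_j$ at the $j$th vertex of the class $0$ and $\rho_j$ at the $j$th vertex of each other class. Put one fixed good vector at all remaining vertices of $\fM$. This gives $R$.

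The columns of $R-Y$ lie in $\cL$, so $R-Y=\sum_{u\in\mathcal{U}}uw_u^T$. Here each $w_u$ is integral, is constant on atoms, and has equal sums over the $n$ classes of any cell. Call a union of $n$ atoms a \emph{transversal} if there is a cell each of whose classes meets exactly one of these atoms. Then $w_u$ is a signed sum of characteristic vectors of transversals.

The number of summands is bounded independently of $U$. Indeed, a regulator gives the color $1$ to all vertices of the other modules. So regulators other than $\fM$ do not contribute to $Y$, and if $\fM$ is a regulator, then $Y$ depends only on its type. Hence, for large $U$, we can assign to each summand of $w_u$ its own regulator, different from $\fM$, of type $(u,0)$ or $(-u,0)$ according to the sign. Let the distinguished cell of this regulator give the corresponding transversal the color $0$ instead of $1$. This preserves (C3) and replaces $Y$ by $R$. It remains to do the same for every module $\fM$ of the core.
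\end{proof}

\subsection{Patterns}
A \emph{pattern} is a $(0,1)$-vector $\zeta$, indexed by the classes of the core, such that $\zeta$ has exactly one $1$ in each cell and $\Lambda\zeta$ is good. Thus a pattern assigns a color to each cell of the core. Let $\mathcal{M}$ be the lattice of all integer vectors $x$ on the same index set such that all cells have the same sum of entries and $\Lambda x$ vanishes on $\Phi$.

\begin{lemm}\label{patterns}
There are a set $\mathcal{P}$ of patterns generating $\mathcal{M}$ and positive rational numbers $p_\zeta$ such that $\sum_{\zeta\in\mathcal{P}}p_\zeta\zeta=\frac1n\one$.
\end{lemm}

\begin{proof}
Let $\mathcal{A}_u^{\pm}$ be the set of the $Um$ bundle cells of the regulators of type $(\pm u,0)$. Call all other cells of the core \emph{free}. We construct a random pattern. Choose, independently and uniformly, the colors of the free cells, a good vector $\rho$, and integers $k_u$ with $|k_u-Um/n|\leq1$ for $u\in\mathcal{U}$. Define integers $\delta_u$ by
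$$\rho-b-\sum_{C\text{ free, of color }0}u_C=\sum_{u\in\mathcal{U}}\delta_uu.$$
They are bounded independently of $U$. The expectation of the left-hand side is $(\eps-\Lambda\one)/n=0$, so each $\delta_u$ has expectation zero.

Color $\mathcal{A}_u^-$ uniformly at random subject to having exactly $k_u$ cells of color $0$. Do the same for $\mathcal{A}_u^+$ with $k_u+\delta_u$ such cells. For large $U$, both numbers lie strictly between $0$ and $Um$. The resulting vector $\zeta$ satisfies $\Lambda\zeta=\rho$, and the color of every cell is uniformly distributed. Let $\mathcal{P}$ be the set of possible outcomes, and let $p_\zeta$ be their probabilities.

We reduce an arbitrary $x\in\mathcal{M}$ to zero modulo the lattice generated by $\mathcal{P}$. Subtracting a multiple of one pattern, we make all cell sums zero. Using differences of patterns that differ in exactly one free cell, we make $x$ vanish on the free cells. Now $\Lambda x$ lies in $\cL$ and vanishes on $\Phi$. Using differences of patterns with the same colors of free cells and different $\rho$, we achieve $\Lambda x=0$. Next, keeping $\rho$ as well and changing one $k_u$ by $1$, we achieve $\sum_{C\in\mathcal{A}_u^-}x(C,0)=0$ for all $u$. Since $\Lambda x=0$ and $\mathcal{U}$ is a basis, the same holds for $\mathcal{A}_u^+$.

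Such an $x$ is an integer combination of the vectors
$$e_{(C,g)}-e_{(C,g')}\quad(g,g'\neq0),\qquad e_{(C,0)}-e_{(C,1)}-e_{(C',0)}+e_{(C',1)},$$
where $C$ and $C'$ lie in the same set $\mathcal{A}_u^{\pm}$. Each of them is a difference of two patterns from $\mathcal{P}$.
\end{proof}

\section{Proofs of the theorems}

\begin{proof}[Proof of Theorem~\ref{main2}]
Suppose that a DSRG with parameters~\eqref{param} exists. Then $\mu$ is an integer. Apart from the valency, its eigenvalues are $r$ and $s$. Since the trace of its adjacency matrix is zero, the multiplicity of $s$ is $(y+r+r(ny-1))/a=y(rn+1)/a$. So both divisibility conditions are necessary.

Conversely, let $y$ satisfy them. Put $D'=Da(n-1)$, and choose $\tau\equiv y\pmod{D'}$ with $r<\tau\leq r+D'$. Then $a$ divides $\tau(rn+1)$. There are finitely many possible $\tau$, so we may regard $\tau$ and the core as fixed and let $y$ grow. In view of~\eqref{coresize}, we can add $(y-y_0)/D'$ wide modules with all $u_C$ and $z_C$ equal to zero. We call them and their cells \emph{outer}. Let every outer cell give the color $1$ to all vertices of the modules of the core. This agrees with (C3).

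It remains to color the outer modules. A \emph{position} is a set $\{(C,g,i,e):g\in\ZZ_n\}$ in an outer cell $C$. An outer module has $D'$ positions. Every cell will give the same color to all vertices of a position, so that (C3) will hold.

For a class $j$, let $\sigma_j$ be the sum of those entries of $Z_j$ that are indexed by $\Omega$ and are already defined. These numbers are bounded independently of $y$. As $P\one=\eps$, the number $a+\sigma_j$ is the sum of the entries of $W_j$ over the classes of the core and of the module containing $j$. These entries are integers by (M3), so (C3) implies that $n$ divides $a+\sigma_j$. Hence
$$x_j=(y-\sigma_j)/n$$
is an integer. Condition (C4) says that each cell $C$ must give the color $g$ to exactly $x_{(C,g)}$ of the positions it has not yet colored. By (C2), $\sum_gx_{(C,g)}$ is the number of these positions: it is $y-y_0$ for a cell of the core and $y-y_0-D'$ for an outer cell.

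We use the following observation.

\smallskip
\noindent$(*)$ \emph{Let $N_1,\dots,N_\kappa\geq am$ be integers whose sum is the number of positions in a collection of at least $\kappa$ outer modules. Then these positions can be divided into parts of sizes $N_1,\dots,N_\kappa$ so that each part is a disjoint union of fibers and threads.}
\smallskip

Indeed, the $n$ fibers of a cell with a given label form a \emph{slice}, which consists of $a$ positions. The $m$ slices of a bundle with label $0$ can instead be divided into $a$ sets of $m$ positions, each of which is a union of threads. Choose $0\leq\alpha_i<a$ with $m\alpha_i\equiv N_i\pmod a$. Then $\sum_i\alpha_i=a\kappa'$ for some integer $\kappa'<\kappa$. Divide the slices as above in $\kappa'$ modules. Give the $i$th part $\alpha_i$ of the resulting sets and $(N_i-m\alpha_i)/a$ of the undivided slices. This proves~$(*)$.

For large $y$, applying $(*)$ with $\kappa=n$ gives the required coloring for each outer cell. Now let $x=x(y)$ be the vector of the numbers $x_j$ for the classes of the core. By Proposition~\ref{core} and Eq.~\eqref{lam}, the rows of $\Lambda Z$ indexed by $\Phi$ vanish on the core, and $\Lambda\one$ vanishes on $\Phi$. So $x\in\mathcal{M}$. Let $Q'$ be a common denominator of the numbers $p_\zeta$ from Lemma~\ref{patterns}. If $y'$ is another admissible value with the same $\tau$ and $y'\equiv y\pmod{Q'}$, then
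$$x(y)=x(y')+\sum_{\zeta\in\mathcal{P}}(y-y')p_\zeta\,\zeta,$$
where the coefficients are integers. Fix one $y'$ in each residue class that occurs, and express $x(y')$ as an integer combination of $\mathcal{P}$. We see that for large $y$,
$$x=\sum_{\zeta\in\mathcal{P}}N_\zeta\zeta$$
with integers $N_\zeta\geq am$. Comparing cell sums gives $\sum_\zeta N_\zeta=y-y_0$. Divide the positions by $(*)$ into parts of sizes $N_\zeta$, and let the cells of the core color the part of $\zeta$ according to $\zeta$.

The matrix $Z$ is now complete, and (C1)--(C4) hold. Let us verify (C5). Inside a module, $H+PZ$ is a $(0,1)$-matrix with zero diagonal by (M1). Its entries from a module to another module or to $S$ are entries of colorings, and so they are $0$ or $1$. Its columns from $E$ to the vertices of the modules are good: this is Proposition~\ref{core} for the core and the definition of a pattern for the outer modules. Finally, its $E\times E$ block is $rI+\Xi=X\oplus sI_\Phi$. Thus Lemma~\ref{criterion} yields a DSRG with parameters~\eqref{param}.

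It remains to count the graphs. For large $y$, there are at least $y/(an)$ outer cells, and each of them gives each color to at least $y/(2an)$ undivided slices. An outer cell may redistribute the colors $0$ and $1$ among the undivided slices having these colors, as long as the two totals are kept. This gives at least $2^{y/(2an)}$ choices per cell, and the choices for different cells are independent. Distinct choices give distinct digraphs on $\Omega$. Hence the number of isomorphism classes is at least
$$2^{y^2/(2a^2n^2)}\big/(ny)!\ \geq\ 2^{y^2/(3a^2n^2)}$$
for all sufficiently large $y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}]
Apply Theorem~\ref{main2} with $n=p$, $r=(p-3)/2$, and $y=q+1$. Here $2r+1=p-2$ divides $rn+1=(p-1)(p-2)/2$, and $p$ divides $y+2r+1=q-1+p$. The parameters~\eqref{param} become~\eqref{mrparam} with the stated value of $t$.
\end{proof}

The small terms of the sequence~\eqref{mrparam} lead to the following question.

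\begin{ques}
Let $p\equiv3\pmod4$ and $p\geq 7$. Does a directed strongly regular graph with parameters~\eqref{mrparam} exist for every $q\equiv1\pmod p$ with $q-1\geq p(p-3)/4$?
\end{ques}

For $p\equiv1\pmod4$, the first feasible term has $t=k$ and so corresponds to an undirected graph. Already for $p=9$ it is a strongly regular graph with parameters $(99,14,1,2)$, the subject of Conway's $99$-graph problem (see~\cite{TS}).

\end{document}
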